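\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\dv}{\mathop{\rm div}}

\title{Zero modes and one-loop partition function\\ of supersymmetric Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The string dual to a 1/8 or 1/16 BPS Wilson loop has appeared to have too few zero modes to be consistent with non-renormalization. I prove that a supersymmetric world sheet always has at least three zero modes. For a generic contour, planar or not, it has exactly three, and the family of world sheets sweeps out $S^5$ once. I then compute the one-loop Green--Schwarz partition function for such a contour in a supersymmetric regularization. The measure on the moduli space is the five-form flux, and the result does not depend on the contour or on the coupling.
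\end{abstract}

\section{Introduction}

Wilson loops allow a direct comparison of ${\cal N}=4$ Yang--Mills theory with strings in $AdS_5\times S^5$. At large $N$ their expectation value is a string partition function on the disc \cite{Mal,DGO}. When supersymmetry fixes this value at every coupling, the comparison tests the measure of the string path integral as well as the classical area.

A large family of protected operators was found by Zarembo \cite{Zar}:
\begin{equation}
W_s(C)=\frac1N\,{\rm tr}\,{\rm P}\exp\oint_C dx^\mu\,(iA_\mu+\Phi_\mu).
\end{equation}
A contour that spans $d=2,3,4$ dimensions preserves $1/4$, $1/8$, $1/16$ of the Poincar\'e supersymmetry. Zarembo conjectured that $\vev{W_s}=1$ for planar contours. His string argument used the semiclassical formula
\begin{equation}\label{semi}
\vev{W}\propto\lambda^{(N_{\rm z.m.}-3)/4}\,e^{-\sqrt\lambda A/2\pi},\qquad \lambda=g^2N,
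\end{equation}
where $A$ is the regularized area, $N_{\rm z.m.}$ is the number of zero modes, and the factor $\lambda^{-3/4}$ is common to all discs \cite{DG,GT}. The unbroken R-symmetry supplies $5-d$ zero modes. He concluded that non-planar loops carry a factor $\lambda^{(2-d)/4}$, so that the strong-coupling limit jumps when a planar contour is bent.

Field theory has since contradicted this conclusion. Guralnik and Kulik showed that $\vev{W_s}=1$ for $d=3$ \cite{GK}, and Dymarsky, Gubser, Guralnik and Maldacena extended the argument to $d=4$ \cite{DGGM}. The latter authors also showed that supersymmetric world sheets, when they exist, are calibrated and have $A=0$. Both papers suggested that some zero modes had been missed, but the discrepancy was left open; see also \cite{AY}. To my knowledge the one-loop determinants have been computed for only one closed contour of this family, the circle. Medina-Rincon, Tseytlin and Zarembo did this in \cite{MTZ}, and noted that a string derivation of non-renormalization is lacking.

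Throughout, $C$ is a smooth closed curve without self-intersections, and $\M$ is the space of supersymmetric discs that end on it. I call $C$ \emph{regular} if each of these discs is immersed and has exactly three zero modes. The results are as follows.
\begin{enumerate}
\item Every supersymmetric disc has at least three zero modes. Regular contours are open and dense among contours in $\R^d$, for each of $d=2,3,4$. For them $\M$ is a compact three-manifold.
\item Let $\Omega$ be the volume form of the unit $S^5$, and let $\omega$ be the three-form on $\M$ obtained by integrating $\Omega$ over the world sheet. For every regular contour, $\int_\M\omega={\rm Vol}(S^5)=\pi^3$.
\item The one-loop measure of the Green--Schwarz string on $\M$ is a universal constant times $\omega$. Hence, for every regular contour,
\begin{equation}\label{main}
\frac{\vev{W_s(C)}}{\vev{W_s({\rm circle})}}=\frac1{\pi^3}\int_\M\omega+O(\lambda^{-1/2})=1+O(\lambda^{-1/2}).
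\end{equation}
\end{enumerate}
The first two statements are mathematical theorems. The third is a Gaussian path integral, and it depends on a definition of the measure which is given in sec.~\ref{s5}.

The reduction of the classical problem to harmonic maps is taken from \cite{DGGM}. Counting minimal discs by a degree goes back to Tomi and Tromba \cite{TT}; see \cite{Fine} for a version in hyperbolic space. The fermionic variables of sec.~\ref{s5} are those of Witten's A and B models \cite{Wit}. Related cancellations for membrane instantons are studied in \cite{HM,GvM,BGPS}.

\section{Supersymmetric discs}\label{s2}

I write the metric as
\begin{equation}
ds^2=\frac{dX^2}{z^2}+z^2dY^2,\qquad X\in\R^4,\quad Y\in\R^6,\quad z=\frac1{|Y|},
\end{equation}
so that $\Theta=zY$ is the position on $S^5$. Split $Y$ into $y=(Y^1,\dots,Y^4)$ and $U=Y^5+iY^6$. The contour $x(s)$ is parameterized by arc length and has length $L$. Its tangent $T=x'$ is regarded as a vector in $\R^4\subset\R^6$. The world sheet is the unit disc $D$, with coordinate $w=re^{it}$ and the flat metric.

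The bosonic action can be written as \cite{DGGM}
\begin{equation}\label{bog}
\frac12\int_D\left(z^{-2}\,|dX-z^2*dy|^2+z^2|dU|^2\right)+\oint y\cdot dX .
\end{equation}
At the cutoff $z=\varepsilon$ the last term is the perimeter divergence $L/\varepsilon$, with no finite part. So $A\geq0$, with equality precisely when
\begin{equation}\label{bps}
dX=z^2*dy,\qquad dU=0 .
\end{equation}
A \emph{supersymmetric disc} is a solution of \eqref{bps} with $X$, $z$, $\Theta$ smooth on the closed disc and $z>0$ inside. On the boundary $z=0$, $X=x(s(t))$ and $\Theta=T(s(t))$, where $s(t)$ runs once around $C$ and $s'>0$. Discs related by a M\"obius transformation are identified.

Equations \eqref{bps} imply $\dv(z^2\nabla Y)=0$, that is, $z\Delta\Theta=\Theta\Delta z$. On the boundary they give $\partial_tX=-\Theta\,\partial_rz$. Therefore
\begin{gather}
(\Delta+V)z=0,\qquad(\Delta+V)\Theta=0,\qquad|\Theta|=1\qquad\text{in }D,\label{sys}\\
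z=0,\qquad s'=-\partial_rz,\qquad\Theta=T(s)\qquad\text{on }\partial D,\label{bc}
\end{gather}
and $|\Theta|=1$ forces $V=|\nabla\Theta|^2$.

Conversely, take a solution of \eqref{sys}, \eqref{bc} with $z>0$. Then $z$ is the Dirichlet ground state of $-\Delta-V$, which is unique up to a factor. So $\Theta^5$ and $\Theta^6$ are constant multiples of $z$, and $dU=0$. The form $z^2*dy$ is closed, and it integrates to a map $X$ with the correct boundary values. The advantage of \eqref{sys}, \eqref{bc} is that they have no singularity at the boundary.

Since $z^2dY=z\,d\Theta-\Theta\,dz$, one has
\begin{equation}\label{ids}
|\nabla X|^2=z^2V+|\nabla z|^2,\qquad-\Delta\ln z=V+z^{-2}|\nabla z|^2 .
\end{equation}
Also $\dv(z^{-2}\nabla X)=0$, by \eqref{bps}. Together these give, for any $a\in\R^4$,
\begin{equation}\label{maxp}
\dv\left[z^{-2}\nabla\left(|X-a|^2+z^2\right)\right]=0 .
\end{equation}
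Thus $X$ and $|X-a|^2+z^2$ obey the maximum principle.

In particular, if $C\subset\R^d$ then $X\in\R^d$, and $Y^{d+1},\dots,Y^6$ are constant. I denote the length of this constant vector by $u$. For $d=2$ it is not zero, since otherwise $\Theta$ would map the disc to a circle with its boundary winding once.

Appendix~\ref{aA} shows that $\M$ is compact, uniformly as the contour varies.

\section{Zero modes of supersymmetric discs}\label{s3}

By \eqref{bog}, the second variation of the area is the sum of squares of the linearized equations \eqref{bps}. A variation of the world-sheet metric can be removed by a diffeomorphism of the disc. Zero modes with the standard fall-off are therefore the smooth solutions of the linearized system \eqref{sys}, \eqref{bc}, modulo the three M\"obius transformations.

To count them, I reduce the system to one scalar equation. Take a function $W$ in the Sobolev space $H^2(D)$ and a point $n\in S^5$. Define $V$, $z$, $s$, $\Theta$ in three steps.
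\begin{itemize}
\item[(a)] Let $E$ be the lowest Dirichlet eigenvalue of $-\Delta-W$, and put $V=W+E$. Let $z>0$ be the ground state, normalized by $-\oint\partial_rz\,dt=L$.
\item[(b)] Put $s(t)=-\int_0^t\partial_rz\,dt$. By the Hopf lemma, $s'>0$.
\item[(c)] Solve $(\Delta+V)\Theta=0$ with $\Theta=T(s)$ on the boundary and $\Theta(0)=e^{-E}n$.
\end{itemize}
The operator in (c) has the zero mode $z$, so there is a solvability condition:
\begin{equation}\label{solv}
-\oint T(s)\,\partial_rz\,dt=\oint T\,ds=0 .
\end{equation}
It holds identically \emph{because the contour is closed}. The solution can then be shifted by $z$ times any vector in $\R^6$, and the condition at $w=0$ fixes this vector. All six components are free parameters, whatever the dimensionality of $C$.

On the open set of $(W,n)$ for which $\Theta$ has no zeros, define
\begin{equation}
F(W,n)=V-\frac{|\nabla\Theta|^2}{|\Theta|^2},\qquad\text{so that}\qquad\Delta|\Theta|^2=-2|\Theta|^2F .\label{F}
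\end{equation}
If $F=0$, then $|\Theta|^2$ is harmonic and equals one on the boundary. So $|\Theta|=1$, $E=0$, and we have a solution of \eqref{sys}, \eqref{bc} with $s(0)=0$. It is smooth by elliptic regularity. Every such solution arises in this way, with $W=V$ and $n=\Theta(0)$. The same correspondence holds for the linearized equations.

The M\"obius maps that fix $w=1$ act simply transitively on the open disc. Hence the zero set $\NN$ of $F$ is the space of supersymmetric discs with a marked interior point, and $n$ is the position of this point on $S^5$.

Elliptic estimates give in turn $z\in H^4$, $s\in H^{7/2}$ and $\Theta\in H^4$. Thus $F-W$ is a smooth map into $H^3$, and $F(\cdot,n)$ is a compact perturbation of the identity on $H^2$. It follows that $dF$ is Fredholm of index $\dim S^5=5$. Two vectors in its kernel only move the marked point, so
\begin{equation}\label{count}
N_{\rm z.m.}=3+\dim{\rm coker}\,dF\ \geq\ 3 .
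\end{equation}

It remains to show that generically the cokernel vanishes and the disc is immersed. The disc fails to be immersed where $p=\partial_wy$ vanishes; I call these branch points. Let $C$ vary inside $\R^d$ at fixed length. I claim that at any point of $\NN$ there is a variation of $(W,n,C)$ for which $\delta F$ is any given smooth function $h$. If $p(0)=0$, one can also prescribe $\delta p(0)\in\mathbb{C}^d$.

The vector $\Xi=(\Theta^1,\dots,\Theta^d,z)$ lies on the quadric $\sum_{\mu\le d}(\Theta^\mu)^2+u^2z^2=1$. Keep $Y^{d+1},\dots,Y^6$ fixed, and write $\delta\Xi=\nu\,\Xi+\phi$ with $\phi$ tangent to the quadric. By \eqref{F}, $\delta F=h$ if $\Delta\nu=-h$ and $\nu|_{\partial D}=0$. This fixes $\nu$. In the equation
\begin{equation}
(\Delta+V)\delta\Xi+\delta V\,\Xi=0,
\end{equation}
the component along $\Xi$ determines $\delta V$. The other $d$ components form an inhomogeneous elliptic system for $\phi$, whose principal part is the Laplacian.

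Such a system and its adjoint have the unique continuation property \cite{Aro}. By the Lax--Malgrange theorem \cite{LM}, the system is then solvable on a slightly larger disc, and local solutions can be approximated by global ones. So, with no boundary conditions imposed, there is a solution with any value and gradient at $w=0$. This gives any $\delta p(0)$.

Now subtract from this solution the Lie derivative along a holomorphic vector field $v$ with $v(0)=0$ and $v\cdot\nabla z=\delta z$ on $\partial D$. The field is $v=w\,g(w)\partial_w$, where ${\rm Re}\,g=\delta z/\partial_rz$ on the boundary. Subtract also a dilatation, $z\to cz$ at fixed $\Theta$, so that $\delta L=0$. Both corrections solve the homogeneous equations, and neither changes $\delta p(0)$ when $p(0)=0$.

After this $\delta z=0$ on the boundary, and the other two conditions in \eqref{bc} \emph{define} $\delta s$ and $\delta T$. The deformed contour closes, by Green's formula applied to \eqref{sys}. This proves the claim.

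The image of $dF$ is closed and of finite codimension, and $\M$ is compact. So finitely many deformations of $C$ suffice for all of its discs, and then for the discs of all nearby contours. Apply Sard's theorem to this finite-dimensional family. For almost every member $dF$ is onto, and the discs with a branch point at $w=0$ form a manifold of dimension $5-2d$.

For $d=3,4$ this manifold is empty. For $d=2$ it would be one-dimensional. But it is invariant under $SO(4)$, whose orbits are three-dimensional because $u\ne0$, so it is empty in this case too. Regular contours are therefore dense, and by compactness they form an open set. This proves the first statement of the introduction. The counting is summarized in table~\ref{tab}.

\begin{table}[h]
\caption{\small Moduli of the string for a generic contour.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Contour & Supersymmetry & Moduli from symmetry & All moduli & Prefactor\\
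\hline
2D & 1/4 & 3 & 3 & $\lambda^0$\\
3D & 1/8 & 2 & 3 & $\lambda^0$\\
4D & 1/16 & 1 & 3 & $\lambda^0$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Flux through the moduli space}\label{s4}

For a regular contour, $\NN$ is a disc bundle over $\M$, and
\begin{equation}
\int_\M\omega=\int_\NN\Theta^*\Omega,\qquad\omega=\int_D\Theta^*\Omega .
\end{equation}
I will compute this integral as the degree of the map $n:\NN\to S^5$.

Let $S^3\subset S^5$ be the sphere $\Theta^5=\Theta^6=0$, which contains the boundary of every disc. Fix $n\notin S^3$. Then $\Theta^5+i\Theta^6$ in step (c) is a non-zero multiple of $z$, so $F(\cdot,n)$ is defined on all of $H^2$.

Its zeros form a compact set. Indeed, by appendix~\ref{aA} the discs can be parameterized so that $\nabla\Theta$ is uniformly bounded. A point where $\Theta=n$ then stays away from the boundary. The same is true when $C$ and $n$ vary in compact families.

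Hence $F(\cdot,n)$ has a Leray--Schauder degree \cite{Dei}. It is independent of $n\notin S^3$ and invariant under isotopies of $C$. A generic homotopy of curves in $\R^4$ is an isotopy, so the degree is the same for all contours, including those that are knotted in $\R^3$.

The determinant line of a compact perturbation of the identity is canonically oriented. This orients $\NN$ in such a way that the local degrees of $n:\NN\to S^5$ are the Leray--Schauder indices. Since $S^3$ has measure zero, the integral equals $\pi^3$ times the degree.

It remains to find all discs that end on the unit circle. Treat $X$ and $y$ as complex numbers in its plane. By \eqref{maxp}, $|X|^2+z^2=1$. Next, $dX^1\wedge dX^2=z^4\,dy^1\wedge dy^2$, and $y$ covers the plane with degree one. As observed in \cite{DGGM}, this fixes $u$:
\begin{equation}\label{area}
\pi=\int\frac{d^2y}{(|y|^2+u^2)^2}=\frac{\pi}{u^2}.
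\end{equation}
So $u=1$ and $|y|=|X|/z$. Put a zero of $y$ at $w=0$. Using $X\cdot dX=-z\,dz$ and $y\cdot dy=-dz/z^3$, one finds
\begin{equation}
d(X\cdot y)=z^2\,y\cdot*dy-z^{-2}X\cdot*dX=0 .
\end{equation}
Thus $X\cdot y=0$, and $y=iX/z$. The sign is fixed by the boundary condition and by real analyticity in the interior.

Equation \eqref{bps} now says that $\zeta=X/(1+z)$ is holomorphic. It maps the boundary diffeomorphically to the unit circle and vanishes at the origin, so $\zeta=w$ after a rotation. This is the solution of \cite{Zar}. The only freedom is the direction of $(Y^3,\dots,Y^6)$, so $\M=S^3$.

The same steps apply to a zero mode. Use the M\"obius freedom to set $\delta y(0)=0$ and $\delta s(0)=0$. The functions $\delta X^{3}$, $\delta X^4$ and $\delta(|X|^2+z^2)$ obey the maximum principle and vanish on the boundary, so they are zero. Equation \eqref{area} gives $\delta u=0$. The function $\delta(X\cdot y)$ is constant and vanishes at the origin, so $\delta y=\delta(iX/z)$. Finally, $\delta\zeta$ is holomorphic, tangent to the boundary and zero at $w=0$ and $w=1$, so it vanishes. Only the three rotations of $S^3$ remain.

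The circle is therefore regular, and the point $n=(0,0,0,0,1,0)$ has a single, non-degenerate preimage. The degree is $\pm1$, and I choose the overall orientation so that it is $+1$. For every regular contour we obtain
\begin{equation}\label{flux}
\int_\M\omega=\pi^3 .
\end{equation}
A non-zero degree also shows that $\M$ is never empty, so supersymmetric discs are the dominant saddle points. By compactness and the implicit function theorem, $\M$ is a three-sphere for all contours close to a circle, planar or not.

\section{Supersymmetric Wilson loops at one loop}\label{s5}

Expand around a disc that ends on a regular contour. Let $\xi=(\delta X,\delta y,\delta U,\delta\bar U)$ be the fluctuation, taken modulo vectors tangent to the world sheet. The first equation in \eqref{bps} reads $\bar\partial X-iz^2\bar\partial y=0$, and its linearization is
\begin{equation}\label{D}
\cD\xi=\bar\partial\delta X-iz^2\bar\partial\delta y+iz^4\bar p\,\left(2y\cdot\delta y+\bar U\delta U+U\delta\bar U\right).
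\end{equation}
A variation of the world-sheet metric adds a multiple of $p$ to this expression. Eliminating it from \eqref{bog} gives
\begin{equation}\label{SB}
S_B=\int_D\left(z^{-2}|\Pi\cD\xi|^2+z^2|d\delta U|^2\right),
\end{equation}
where $\Pi$ projects out $p$ in $\mathbb{C}^4$. In this section I omit numerical factors that do not depend on the disc.

Appendix~\ref{aB} shows that the sixteen $\kappa$-invariant fermions can be arranged algebraically as follows:
\begin{itemize}
\item a vector $\psi=(\psi_X,\psi_y,\psi_U=0,\psi_{\bar U})$ modulo tangent vectors (7 components);
\item vectors $\chi$, $\bar\chi$ with $\chi\cdot p=\bar\chi\cdot\bar p=0$ (6 components);
\item a one-form $\rho$ and a scalar $\sigma$ (3 components).
\end{itemize}
In these variables the quadratic Green--Schwarz action is
\begin{equation}\label{SF}
S_F=\int_D d^2w\left(\chi\cdot\cD\psi+\bar\chi\cdot\bar\cD\psi\right)
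+\int_D\rho\wedge\left(d\sigma+z^2*d\psi_{\bar U}\right)+\int_D\beta(\psi,\psi).
\end{equation}
Here $\bar\cD$ is the linearization of the conjugate equation, and two slots of the four-form
\begin{equation}\label{beta}
\beta=z^6\left(2\bar U\,d^4y-d\bar U\wedge\iota_y\,d^4y\right)
\end{equation}
are filled by $\psi$. The field $\psi$ has the same fall-off as $\xi$, and $\sigma$ vanishes on the boundary.

This is an A model for $(X,y)$ coupled to a B model for $U$. The action $S_B+S_F$ is invariant under $Q\xi=\psi$, $Q\chi\propto z^{-2}\overline{\Pi\cD\xi}$, $Q\bar\chi\propto z^{-2}\Pi\cD\xi$, $Q\rho\propto d\delta U$.

The path integral needs a definition. I take the measure to be flat in these variables and use cutoffs that respect the pairing by $Q$. The Jacobian of the algebraic change of variables is a product over points, and it is dropped. As in \cite{DGT,MTZ}, the longitudinal modes and ghosts are taken to leave a factor common to all discs. These are the usual rules of supersymmetric localization. Another regularization may differ by local counterterms, and I have not compared with one. The integral is then done in three steps.

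\emph{Non-constant modes of $U$.} Split $\delta U$ and $\psi_{\bar U}$ into their values at the center and the remainder. Let $\mathbb{D}$ be the operator $\Pi\cD$ restricted to constant $\delta U$. Its kernel is the tangent space of $\M$.

The operator $\mathbb{D}$ is also onto, so $\chi$ has no zero modes. To see this, add a compactly supported source $j$ to the linearized equation \eqref{bps}. It adds a source proportional to $dj/z$ in step (c), which is orthogonal to the zero mode $z$. The resulting change in $|\Theta|^2$ can be compensated because $dF$ is onto.

The non-constant part of $\delta U$ can therefore be removed from the first term of \eqref{SB} by shifting the other bosons. The integral over $\rho$ sets $\sigma$ and the non-constant part of $\psi_{\bar U}$ to zero.

To find the determinants, triangulate the disc. Put $\delta U$ and $\psi_{\bar U}$ on the vertices other than the center, $\rho$ and the weight $z^2$ on the edges, and $\sigma$ on the faces. Let $d_0$, $d_1$ be the coboundary matrices. The fermions give the determinant of $(z^2d_0,\,d_1^T)$, which is a square matrix by Euler's formula. The bosons give $1/\det(d_0^Tz^2d_0)$. Since $d_1d_0=0$, the product $(d_0,\,d_1^T)^T(z^2d_0,\,d_1^T)$ is block triangular, and
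\begin{equation}
\frac{\det(z^2d_0,\,d_1^T)}{\det(d_0^Tz^2d_0)}=\frac{\det(d_1d_1^T)}{\det(d_0,\,d_1^T)} .
\end{equation}
The right-hand side does not contain $z$. This sector contributes the same constant for all discs.

\emph{Non-zero modes of $\mathbb{D}$.} The remaining bosons include constant $\delta U$ and $\delta\bar U$, while the remaining fermions include only $\psi_{\bar U}$. Restore the symmetry by inserting $1=\int d\psi_U\,\psi_U$ with constant $\psi_U$. Because of the factor $\psi_U$, this variable can be added to $\cD\psi$ at no cost.

The actions are now $\|\mathbb{D}\xi\|^2$ and $(\chi,\mathbb{D}\psi)$, with the same real operator. Each non-zero singular value of $\mathbb{D}$ appears once in the denominator and once in the numerator. They cancel mode by mode, and $\psi$ is restricted to $\ker\mathbb{D}$.

\emph{Zero modes.} What is left is the integral of $\psi_U\exp(-\int_D\beta(\psi,\psi))$ over $\M$ and over three Grassmann coordinates on its tangent space. This is the integral of the three-form $dU\wedge\int_D\beta$. Since $U$ is constant on each disc, it equals $\int_\NN dU\wedge\beta$.

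Now $\Omega=z^6\,\iota_Y\,d^6Y$. Also $dU\wedge d\bar U=-2i\,dY^5\wedge dY^6$ and $2\bar U\,dU=d|U|^2+2i(Y^5dY^6-Y^6dY^5)$. Therefore
\begin{equation}
dU\wedge\beta=2i\,\Omega+z^6\,d|U|^2\wedge d^4y .
\end{equation}
The last term vanishes on $\NN$. At $U=0$ this is because $d|U|^2=0$. Elsewhere it is a top form whose contraction with a non-zero tangent vector, the phase rotation of $U$, is zero. Hence the one-loop measure on $\M$ is a constant multiple of $\omega$.

The sign of the fermion determinant remains to be considered. Join $C$ to the circle by a generic family of contours in $\R^4$. By the argument of sec.~\ref{s3}, the discs of this family form a compact four-manifold and have no branch points. The fermion determinant and the orientation of sec.~\ref{s4} both vary continuously, so they can differ only by one sign on each connected component.

The form $\omega$ is closed, because the boundaries of the discs lie in $S^3$. By Stokes' theorem, a component that does not reach the circle contributes zero with either sign. On the component that does, the sign is the one for the circle.

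The three collective coordinates give $\lambda^{3/4}$, which cancels the universal factor in \eqref{semi}. With \eqref{flux} this yields \eqref{main}. The overall constant was determined in \cite{MTZ}: if the string measure is normalized to the exact result for the 1/2 BPS circle, the supersymmetric circle has expectation value one at this order. With the same normalization,
\begin{equation}
\vev{W_s(C)}=1+O(\lambda^{-1/2})
\end{equation}
for every regular contour. This agrees with field theory \cite{GK,DGGM}, which was not used in deriving \eqref{main}.

\section{Discussion}

The discontinuity predicted in \cite{Zar} does not occur. For a planar loop the moduli are the directions of the constant vector $(y^3,y^4,U)$. When the contour is bent out of its plane, $y^3$ and $y^4$ cease to be constant and the $SO(4)$ symmetry is broken. Their integration constants nevertheless remain free, because the only obstruction to solving for them is \eqref{solv}. These are the missing moduli. They are not generated by any isometry that preserves the loop.

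The result \eqref{main} has a simple meaning. The Ramond--Ramond five-form on the sphere is proportional to $\Omega$ and carries $N$ units of flux. The trace of the holonomy, which is $N$, is equal to the flux swept out by the supersymmetric world sheets.

I have not computed higher orders in $1/\sqrt\lambda$. The cohomological form of \eqref{SF} suggests that they vanish, but a proof requires the non-linear action. The one-loop calculation also leaves out non-regular contours, although \eqref{count} and the value of the degree hold for them. Self-intersecting contours are excluded altogether, since the compactness proof uses embeddedness.

\appendix
\section{Compactness of the moduli space}\label{aA}

Let contours $C_k$ converge smoothly to $C$, and take a supersymmetric disc on each. I show that, after M\"obius transformations, a subsequence converges smoothly to a disc on $C$.

\emph{Energy bounds.} Let $\ell$ be smaller than the reach of all the contours, so that each has an embedded normal tube of radius $\ell$. By \eqref{maxp}, $|X-a|^2+z^2$ lies between the minimum and the maximum of $|x-a|^2$ on the contour. Taking $a$ on the contour gives $z\le{\rm diam}\,C$. Taking $a=X(w)$ shows that the distance $\varrho$ from $X(w)$ to the contour is at most $z(w)$.

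If $z<\ell$, take $a$ on the normal ray through $X(w)$, at distance $\ell$ from the contour. Then $(\ell-\varrho)^2+z^2\ge\ell^2$, so $\varrho\le z^2/\ell$. The arc length $S(X)$ of the nearest point of the contour therefore satisfies $|\partial S/\partial X|\le(1-z^2/\ell^2)^{-1}$.

Put $G(z)=(\ell-z)^2/(\ell^2z)$ for $z<\ell$, and $G=0$ otherwise. For $z<\ell$ one has $-G'=z^{-2}(1-z^2/\ell^2)$. By \eqref{ids},
\begin{equation}
|d(G\,dS)|\le\frac{|\nabla z||\nabla X|}{z^2}\le\frac{|\nabla z|^2+|\nabla X|^2}{2z^2}=-\Delta\ln z-\frac V2 .
\end{equation}
Integrate over $z>\varepsilon$, and use $\int_DVz=L$, which follows from \eqref{sys}, \eqref{bc}. This gives $G(\varepsilon)L\le L/\varepsilon-\frac12\int_{z>\varepsilon}V$. Letting $\varepsilon\to0$, and using \eqref{ids} once more,
\begin{equation}\label{en}
\int_DV\le\frac{4L}\ell,\qquad\int_D|\nabla X|^2=2\int_DVz^2\le2L\,{\rm diam}\,C .
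\end{equation}

Fix the M\"obius freedom by $s(2\pi j/3)=jL/3$, $j=0,1,2$. The maps $X_k$ have bounded Dirichlet integrals and send the boundary monotonically onto $C_k$. By the Courant--Lebesgue lemma \cite{Cou}, the functions $s_k$ are equicontinuous.

\emph{Gradient bound.} A bound on $|\nabla\Theta|+|\nabla z|$ implies bounds on all derivatives, locally and up to the boundary. Indeed, $\Delta z$ and $\Delta\Theta$ are then bounded, so the Dirichlet estimate gives $z\in C^{1,\alpha}$. The conditions \eqref{bc} give $s\in C^{1,\alpha}$ and then $\Theta\in C^{1,\alpha}$. Each repetition of this cycle gains one derivative.

Suppose that $m_k=\max(|\nabla\Theta_k|+|\nabla z_k|)\to\infty$. Magnify the world sheet by $m_k$ around a point of maximum. The system \eqref{sys}, \eqref{bc} is invariant under this rescaling. A subsequence converges locally to a solution on the plane or a half-plane, with $z$ bounded and $|\nabla\Theta|+|\nabla z|=1$ at some point.

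On the plane, use the inequality $\int Vf^2\le\int|\nabla f|^2$ for compactly supported $f$. It holds because $z_k$ is a ground state of zero energy, and it passes to the limit. A logarithmic cutoff for $f$ gives $V=0$. Then $\Theta$ is constant, and so is the bounded harmonic function $z$. This is a contradiction.

On the half-plane, equicontinuity makes $s$ constant. So $\Theta$ is constant on the boundary, and $z=\partial_nz=0$ there. Following Lemaire \cite{Lem}, consider $\partial\Theta\cdot\partial\Theta$. It is holomorphic, real on the boundary, and integrable by \eqref{en}. By reflection it is an integrable entire function, so it vanishes. Then $\partial_n\Theta=0$ on the boundary, and $\Theta$ is constant by unique continuation. Now $z$ is harmonic with zero Cauchy data, so $z=0$. This is again a contradiction.

The gradients are thus bounded, and a subsequence converges smoothly on the closed disc. The limit $z$ is non-negative and superharmonic, with $-\oint\partial_rz\,dt=L$. By the strong maximum principle and the Hopf lemma, $z>0$ inside and $s'>0$. So the limit is a supersymmetric disc.

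\section{Green--Schwarz fermions on a supersymmetric disc}\label{aB}

Let $\Gamma_\mu$ and $\gamma_A$ be the Dirac matrices along $X$ and $Y$. Write $\slashed e=\slashed e_\parallel+\slashed e_\perp$ with $\slashed e_\parallel=dX\cdot\Gamma/z$ and $\slashed e_\perp=z\,dY\cdot\gamma$. The quadratic Lagrangian \cite{MT,DGT}, continued to Euclidean signature, is
\begin{equation}
\bar\theta^1\slashed e_w(D_{\bar w}\theta)^1+\bar\theta^2\slashed e_{\bar w}(D_w\theta)^2,\qquad
D=\nabla+\tfrac12K\slashed\Theta\slashed e,\qquad K=\tau_2\Gamma_{1234},
\end{equation}
where the Pauli matrix $\tau_2$ acts on the doublet. The spin connection gives $\nabla=d+\frac12d\ln z+\frac12\slashed\Theta(\slashed e_\perp-\slashed e_\parallel)$. Hence
\begin{equation}
D=d+\tfrac12\,d\ln z+\tfrac12\slashed\Theta(\slashed e_\perp-\slashed e_\parallel)(1+K).
\end{equation}

Put $\theta^1=z^{-1/2}\vartheta^1$, $\theta^2=-iz^{-1/2}\Gamma_{1234}\vartheta^2$ and $\eta=\vartheta^1-\vartheta^2$. Then $K$ sends $(\vartheta^1,\vartheta^2)$ to $-(\vartheta^2,\vartheta^1)$. Introduce the oscillators $a_\mu=\frac12(\gamma_\mu-i\Gamma_\mu)$ and $b=\frac12(\gamma_5+i\gamma_6)$, similar to those of \cite{Zar}. With the notation $a_q=q^\mu a_\mu$,
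\begin{equation}
\slashed Y=a_y+y\cdot a^\dagger+Ub^\dagger+\bar Ub .
\end{equation}
On the disc $\partial X=-iz^2p$. Therefore $(\slashed e_\perp+\slashed e_\parallel)_w=2za_p$ and $(\slashed e_\perp-\slashed e_\parallel)_{\bar w}=2za_{\bar p}$. Up to a factor of two, the Lagrangian becomes
\begin{equation}\label{LF}
\bar\vartheta^1a_p\left(\bar\partial\vartheta^1+z^2\slashed Ya_{\bar p}\eta\right)-\bar\vartheta^2a_{\bar p}\left(\partial\vartheta^2-z^2\slashed Ya_p\eta\right).
\end{equation}
The operator in \eqref{LF} is antisymmetric as it stands. This follows from $\{\slashed Y,a_p\}=y\cdot p$ and the equation of motion $\bar\partial p=z^2\left[(y\cdot p)\bar p+(y\cdot\bar p)p\right]$.

Let $|4\rangle=a_1^\dagger\cdots a_4^\dagger|0\rangle$. Expand each chiral spinor as
\begin{equation}
\vartheta=\left(\alpha+\tfrac12\chi_{\mu\nu}a^\dagger_\mu a^\dagger_\nu+b^\dagger\rho\cdot a^\dagger\right)|0\rangle+\left(\sigma+b^\dagger a_\psi\right)|4\rangle .
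\end{equation}
The spinor bilinear pairs states of complementary occupation numbers. All oscillators are symmetric with respect to it, and $|0\rangle$ pairs with $b^\dagger|4\rangle$ to give one. Counting occupation numbers shows that $\alpha$ drops out of \eqref{LF}, and that $\chi$ and $\rho$ appear only linearly.

It is therefore enough to apply the operator to the $(\sigma,\psi)$ components. With $\sigma_\pm=\sigma^1\pm\sigma^2$ and $\psi_\pm=\psi^1\pm\psi^2$, these components obey
\begin{equation}\label{act}
\slashed Ya_{\bar p}\eta=(y\cdot\bar p)\,\eta-(y\cdot\psi_--U\sigma_-)\,b^\dagger a_{\bar p}|4\rangle+(a_y+\bar Ub)\,a_{\bar p}\eta ,
\end{equation}
and similarly with $\bar p\to p$. Define
\begin{equation}
\psi_X=-i\psi_+,\qquad\psi_y=z^{-2}\psi_-,\qquad\psi_{\bar U}=-2z^{-2}\sigma_-,\qquad\psi_U=0 .
\end{equation}

Keep first the first two terms of \eqref{act}, and use $z^2\,y\cdot\bar p=-\bar\partial\ln z$. The two brackets in \eqref{LF} are then
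\begin{equation}
\begin{split}
&\tfrac12\left(\bar\partial\sigma_+-\tfrac12z^2\bar\partial\psi_{\bar U}\right)|4\rangle+\tfrac i2\,b^\dagger a_{\cD\psi}|4\rangle,\\
&\tfrac12\left(\partial\sigma_++\tfrac12z^2\partial\psi_{\bar U}\right)|4\rangle+\tfrac i2\,b^\dagger a_{\bar\cD\psi}|4\rangle,
\end{split}
\end{equation}
with $\cD$ exactly as in \eqref{D}. The coefficients of $|4\rangle$ multiply $\rho_w\propto\rho^1\cdot p$ and $\rho_{\bar w}\propto\rho^2\cdot\bar p$. The vectors $\cD\psi$ and $\bar\cD\psi$ multiply $\chi_\mu\propto\chi^1_{\mu\nu}p^\nu$ and $\bar\chi_\mu\propto\chi^2_{\mu\nu}\bar p^\nu$. With $\sigma\propto\sigma_+$, these are the first two integrals in \eqref{SF}. The $\kappa$-transformations $\delta\psi^1\propto p$ and $\delta\psi^2\propto\bar p$ shift $(\psi_X,\psi_y)$ by the two tangent vectors of the world sheet.

The last term of \eqref{act} contributes $z^2\,\bar\eta\,a_p(a_y+\bar Ub)a_{\bar p}\,\eta$. Let $[A,B,C,E]$ denote the determinant of four vectors, so that $a_Aa_Ba_Ca_E|4\rangle=[A,B,C,E]\,|0\rangle$. The contribution is
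\begin{equation}
z^2\left(\bar U[p,\bar p,\psi_-,\psi_-]-2\sigma_-[p,y,\bar p,\psi_-]\right)
=z^6\left(\bar U[p,\bar p,\psi_y,\psi_y]-\psi_{\bar U}[p,\bar p,y,\psi_y]\right).
\end{equation}
The right-hand side is $\iota_{\bar p}\iota_p\beta$, with $\beta$ given by \eqref{beta} and with $dy$, $d\bar U$ replaced by $\psi_y$, $\psi_{\bar U}$. This is the last term in \eqref{SF}.

Finally, the standard fall-off $\theta=O(z^{3/2})$ means that $\psi_X$ and $\sigma$ are $O(z^2)$, while $\psi_y$ and $\psi_{\bar U}$ are bounded. These are the boundary conditions used in sec.~\ref{s5}.

\end{document}
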